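\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tod}{\overset{\mathcal D}{\to}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the mesoscopic transition for the thinned Circular Unitary Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Berggren and Duits showed, by a Riemann--Hilbert analysis, that mesoscopic linear statistics of the thinned CUE and of the thinned sine process pass from a CLT of random matrix type to a classical CLT through a family of infinitely divisible laws. We give a short, self-contained proof. Conditioning on the eigenvalues separates off the deleted points, and one integration by parts against the Weyl density shows that what remains is Gaussian. The argument applies in every regime to all compactly supported test functions in $H^{1/2}$. In the critical regime this removes a smoothness assumption.
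\end{abstract}

\section{Introduction and statement of results}

Let $\theta_1,\dots,\theta_n\in[-\pi,\pi)$ be the eigenangles of a Haar distributed $n\times n$ unitary matrix. Keep each of them with probability $\gamma$, independently of everything else. The surviving points form the \emph{thinned} CUE. For $0<\alpha<1$ we consider the mesoscopic linear statistic
\[
X_n^{(\alpha,\gamma)}(f)=\sum_{j\text{ kept}} f(n^{1-\alpha}\theta_j).
\]
Throughout the paper $f:\RR\to\RR$ has compact support and satisfies
\begin{equation}\label{eq:class}
\int_\RR(1+|\omega|)\,|\F f(\omega)|^2\dd\omega<\infty,
\qquad\text{where }\ \F f(\omega)=\frac1{2\pi}\int_\RR \e^{-\ii x\omega}f(x)\dd x .
\end{equation}
We write $\sigma_f^2=\int_\RR|\omega|\,|\F f(\omega)|^2\dd\omega$.

Thinning was brought into random matrix theory by Bohigas and Pato \cite{BP} as a way of interpolating between eigenvalue statistics and Poisson statistics. Berggren and Duits \cite{BD} found the limit laws of $X_n^{(\alpha,\gamma)}(f)$ when $\gamma\to1$. Their proof is a steepest descent analysis of a Riemann--Hilbert problem with shrinking lenses. Lambert \cite{L1} then obtained the same transition for unitary invariant ensembles and two-dimensional Coulomb gases, by combining cumulant expansions with kernel asymptotics. Our aim is to prove the theorems of \cite{BD} by elementary means.

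For $\gamma=1$ the centered statistic converges to $\mathcal N(0,\sigma_f^2)$, by a theorem of Soshnikov \cite{Sosh} which we prove again below. For $\gamma=1-\kappa n^{-\delta}$, the number of deleted points seen by $f$ is of order $n^{\alpha-\delta}$. The limit depends on whether this number is small or large.

\begin{theorem}[\cite{BD}]\label{th:1}
Let $0<\alpha,\delta<1$, $\kappa>0$ and $\gamma_n=1-\kappa n^{-\delta}$. As $n\to\infty$:
\begin{enumerate}
\item if $\alpha<\delta$, then
\[
X_n^{(\alpha,\gamma_n)}(f)-\E X_n^{(\alpha,\gamma_n)}(f)\tod\mathcal N(0,\sigma_f^2);
\]
\item if $\alpha>\delta$, then
\[
n^{-(\alpha-\delta)/2}\left(X_n^{(\alpha,\gamma_n)}(f)-\E X_n^{(\alpha,\gamma_n)}(f)\right)\tod\mathcal N\Big(0,\frac{\kappa}{2\pi}\int_\RR f(x)^2\dd x\Big).
\]
\end{enumerate}
\end{theorem}

To describe the case $\alpha=\delta$, let $\Pi$ be a Poisson process on $\RR$ of intensity $\tau\ge0$ and let $Z$ be an independent standard Gaussian. Put
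\[
\mathcal L_{f,\tau,\sigma}=\sigma Z-\Big(\sum_{x\in\Pi}f(x)-\tau\int_\RR f(x)\dd x\Big).
\]
This variable is infinitely divisible, and with $\psi(u)=\e^{-\ii u}-1+\ii u$ its characteristic function is
\begin{equation}\label{eq:law}
\E\,\e^{\ii t\mathcal L_{f,\tau,\sigma}}=\exp\Big(-\frac{\sigma^2t^2}2+\tau\int_\RR\psi(tf(x))\dd x\Big).
\end{equation}
It is the law defined in \cite{BD} through its moment generating function. The description by a Poisson process appears in \cite{L1}.

\begin{theorem}\label{th:2}
Let $0<\alpha<1$, $\kappa>0$ and $\gamma_n=1-\kappa n^{-\alpha}$. As $n\to\infty$,
\[
X_n^{(\alpha,\gamma_n)}(f)-\E X_n^{(\alpha,\gamma_n)}(f)\tod\mathcal L_{f,\kappa/2\pi,\sigma_f}.
\]
\end{theorem}

\begin{rem}
In \cite{BD} this is proved when \eqref{eq:class} holds with the weight $(1+|\omega|)^{1+\varepsilon}$ for some $\varepsilon>0$. Here $\varepsilon=0$ is allowed, so $f$ may be unbounded.
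\end{rem}

Both theorems are proved in Section \ref{sec:CUE}. The proof has two main steps. First, given the eigenvalues, the deletions are independent rare events. Their effect on the characteristic function is therefore a Poisson factor, as in the classical limit theorem for thinned processes \cite[Sec.~11.3]{DV}. A variance bound shows that this factor is asymptotically deterministic.

The second step is the CLT without thinning. Known proofs of that CLT use combinatorial identities for cumulants \cite{Sosh}, exact moment formulas from representation theory \cite{DE}, Hankel operator estimates \cite{Buf}, or loop equations together with rigidity estimates \cite{L2}. The last route is the closest to ours. The idea of integrating by parts along the conjugate function comes from Johansson \cite{J88,J98} and is carried out at mesoscopic scales by Lambert \cite{L2}. The difficulty there is the remainder, which is a double sum over the eigenvalues. We avoid the double sum by differentiating the Vandermonde determinant instead of the logarithm of the density. The remainder is then an explicit sum of orthonormal determinants, and its norm can be read off. We have not seen this step elsewhere. It rests on the free fermion picture in which only the two ends of the occupied frequency interval matter; see \cite{KR} for a recent account in the context of Szeg\H{o}'s theorem.

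The theorems have counterparts for the sine process, the determinantal point process on $\RR$ with kernel $\sin(x-y)/(\pi(x-y))$. Thin its points $x_j$ with parameter $\gamma$ and set
\[
X_L^{(\gamma)}(f)=\sum_{j\text{ kept}}f(x_j/L).
\]

\begin{theorem}[\cite{BD}]\label{th:3}
Let $\kappa>0$ and $\gamma_L=1-\kappa L^{-\delta}$. As $L\to\infty$:
\begin{enumerate}
\item if $\delta>1$, then
\[
X_L^{(\gamma_L)}(f)-\E X_L^{(\gamma_L)}(f)\tod\mathcal N(0,\sigma_f^2);
\]
\item if $0<\delta<1$, then
\[
L^{-(1-\delta)/2}\left(X_L^{(\gamma_L)}(f)-\E X_L^{(\gamma_L)}(f)\right)\tod\mathcal N\Big(0,\frac\kappa\pi\int_\RR f(x)^2\dd x\Big).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:4}
Let $\kappa>0$ and $\gamma_L=1-\kappa/L$. As $L\to\infty$,
\[
X_L^{(\gamma_L)}(f)-\E X_L^{(\gamma_L)}(f)\tod\mathcal L_{f,\kappa/\pi,\sigma_f}.
\]
\end{theorem}

Theorem \ref{th:4} is also proved in \cite{BD} for $\varepsilon>0$. In the arXiv version of \cite{BD}, the exponent of $L$ in the second part of Theorem \ref{th:3} is misprinted with the opposite sign; the proof there uses the sign above.

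\subsubsection*{Overview of the rest of the paper}

Section \ref{sec:prelim} contains the one fact about determinants on which the proof is based. Section \ref{sec:CUE} treats the CUE, and Section \ref{sec:sine} deduces the results for the sine process by letting $n\to\infty$. From random matrix theory we take only the Weyl density \eqref{eq:weyl} and, in Section \ref{sec:sine}, the correlation kernel of the CUE. Both can be found in \cite[Ch.~3]{Meckes}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Weyl density as a determinant}

We give $[-\pi,\pi)$ the measure $\mathrm d\theta/2\pi$ and $[-\pi,\pi)^n$ the product measure, and write $\|\cdot\|$ for the $L^2$ norm on either space. The eigenangles have the density
\begin{equation}\label{eq:weyl}
\frac1{n!}\prod_{i<j}|\e^{\ii\theta_i}-\e^{\ii\theta_j}|^2 .
\end{equation}
Let
\[
I=\Big\{-\frac{n-1}2,\,-\frac{n-3}2,\,\dots,\,\frac{n-1}2\Big\}.
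\]
The functions $e_k(\theta)=\e^{\ii k\theta}$ with $k\in I+\ZZ$ form an orthonormal basis of $L^2[-\pi,\pi)$. By Vandermonde's formula, \eqref{eq:weyl} equals $|\Psi|^2$, where
\[
\Psi(\theta_1,\dots,\theta_n)=\frac1{\sqrt{n!}}\det\big(e_k(\theta_j)\big)_{k\in I,\ 1\le j\le n}.
\]

Let $A$ be a linear map from the span of $\{e_k\}_{k\in I}$ to $L^2[-\pi,\pi)$, and write $Ae_k=\sum_{\ell}A_{\ell,k}e_\ell$. We denote by $A_j\Psi$ the result of applying $A$ to $\Psi$ in the variable $\theta_j$. The following is the usual rule for one-body operators acting on a Slater determinant.

\begin{lemma}\label{lem:slater}
We have
\[
\sum_{j=1}^nA_j\Psi=\Big(\sum_{k\in I}A_{k,k}\Big)\Psi+r,
\qquad r\perp\Psi,\qquad
\|r\|^2=\sum_{k\in I}\sum_{\ell\notin I}|A_{\ell,k}|^2 .
\]
\end{lemma}

\begin{proof}
Each term in the expansion of the determinant contains every variable $\theta_j$ once and every function $e_k$ once. Applying $A$ to each variable in turn is thus the same as applying it to each row in turn. Hence
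\[
\sum_jA_j\Psi=\sum_{k\in I}\sum_{\ell}A_{\ell,k}\Psi_{k\to\ell},
\]
where $\Psi_{k\to\ell}$ is $\Psi$ with the row $e_k$ replaced by $e_\ell$. For $\ell=k$ this is $\Psi$. For other $\ell\in I$ it vanishes, since two rows agree. The functions $\Psi_{k\to\ell}$ with $k\in I$ and $\ell\notin I$, together with $\Psi$, have distinct sets of frequencies and are therefore orthonormal.
\end{proof}

\subsection{Linear statistics}

For a real or complex $h\in L^2[-\pi,\pi)$, with Fourier coefficients $\hat h(m)=\frac1{2\pi}\int_{-\pi}^\pi h(\theta)\e^{-\ii m\theta}\dd\theta$, put
\[
X(h)=\sum_{j=1}^nh(\theta_j),\qquad \tX(h)=X(h)-n\hat h(0).
\]
Apply Lemma \ref{lem:slater} to multiplication by $h$. Then $A_{k+m,k}=\hat h(m)$ and $r=\tX(h)\Psi$. There are exactly $\min(|m|,n)$ values of $k\in I$ with $k+m\notin I$, so we recover the familiar formulas
\begin{equation}\label{eq:var}
\E X(h)=n\hat h(0),\qquad \E|\tX(h)|^2=\sum_{m\in\ZZ}\min(|m|,n)\,|\hat h(m)|^2 .
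\end{equation}

\section{Proof of Theorems \ref{th:1} and \ref{th:2}}\label{sec:CUE}

\subsection{Integration by parts}

We begin with trigonometric polynomials and no thinning.

\begin{prop}\label{prop:ibp}
Let $h$ be a real trigonometric polynomial of degree at most $N$, and put $\sigma^2=\sum_m|m|\,|\hat h(m)|^2$ and $w=\sum_m|\hat h(m)|$. Then, for all $t\in\RR$,
\[
\left|\E\,\e^{\ii t\tX(h)}-\e^{-\sigma^2t^2/2}\right|\le\frac Nn\,\sigma\,\big(|t|+wt^2\big).
\]
\end{prop}

\begin{proof}
Let $g$ be the conjugate function of $h$, defined by $\hat g(m)=-\ii\sgn(m)\hat h(m)$. It is real and $|g|\le w$. Consider the operators
\[
B=g\,\frac{\mathrm d}{\mathrm d\theta}+\frac{g'}2,\qquad A=h-\frac2nB .
\]
Since $Be_k=\sum_m\ii(k+m/2)\hat g(m)e_{k+m}$, we have
\[
A_{k+m,k}=\hat h(m)\Big(1-\frac2n\sgn(m)\Big(k+\frac m2\Big)\Big).
\]
In particular $A_{k,k}=\hat h(0)$. If $k\in I$ and $k+m\notin I$, then the point $\sgn(m)\,n/2$ lies between $k$ and $k+m$, and hence within $|m|/2$ of $k+m/2$. So in this case $|A_{k+m,k}|\le|m|\,|\hat h(m)|/n$. For each $m$ there are at most $|m|$ such $k$, and Lemma \ref{lem:slater} gives
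\begin{equation}\label{eq:key}
\tX(h)\Psi=\frac2n\sum_jB_j\Psi+r,\qquad
\|r\|^2\le\frac1{n^2}\sum_m|m|^3|\hat h(m)|^2\le\frac{N^2\sigma^2}{n^2}.
\end{equation}

Multiply \eqref{eq:key} by $\overline\Psi$ and take real parts. As $h$ and $g$ are real, the result is
\[
\tX(h)|\Psi|^2=\frac1n\sum_j\frac{\partial}{\partial\theta_j}\Big(g(\theta_j)|\Psi|^2\Big)+\re(\overline\Psi r).
\]
Now multiply by $\e^{\ii t\tX(h)}$ and integrate by parts. There are no boundary terms because $g$, $h$ and $|\Psi|^2$ are periodic. The last term contributes at most $\|\Psi\|\,\|r\|=\|r\|$, so
\begin{equation}\label{eq:stein}
\left|\E\Big[\tX(h)\,\e^{\ii t\tX(h)}\Big]+\frac{\ii t}n\,\E\Big[X(gh')\,\e^{\ii t\tX(h)}\Big]\right|\le\frac{N\sigma}n .
\end{equation}
The trigonometric polynomial $gh'$ has degree at most $2N$, and its mean is $\sum_m\hat g(-m)\,\ii m\,\hat h(m)=-\sigma^2$. By \eqref{eq:var},
\[
X(gh')=-n\sigma^2+\tX(gh'),\qquad
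\E|\tX(gh')|^2\le2N\|gh'\|^2\le2N^2w^2\sigma^2 .
\]
Inserting this in \eqref{eq:stein}, we see that $\Phi(t)=\E\,\e^{\ii t\tX(h)}$ satisfies
\[
|\Phi'(t)+\sigma^2t\,\Phi(t)|\le\frac{N\sigma}n\,(1+2w|t|).
\]
The claim follows from
\[
\Phi(t)-\e^{-\sigma^2t^2/2}=\int_0^t\e^{-\sigma^2(t^2-s^2)/2}\big(\Phi'(s)+\sigma^2s\,\Phi(s)\big)\dd s,
\]
where the exponential in the integrand is at most $1$.
\end{proof}

\subsection{Approximation by trigonometric polynomials}

Let $f$ vanish outside $[-b,b]$. For $M>b/\pi$ put $f_M(\theta)=f(M\theta)$ on $[-\pi,\pi)$, so that
\[
\hat f_M(m)=\frac1M\,\F f\Big(\frac mM\Big).
\]
Note that $f\in L^2\cap L^1$, so $\F f$ is continuous. We pass from polynomials to $f_M$ by truncating the Fourier series, as is done in \cite{DE,BD}.

\begin{lemma}\label{lem:clt}
If $M\to\infty$ and $M/n\to0$, then $\tX(f_M)\tod\mathcal N(0,\sigma_f^2)$.
\end{lemma}

\begin{proof}
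We first check that
\begin{equation}\label{eq:riemann}
\sum_m|m|\,|\hat f_M(m)|^2=\frac1M\sum_m\Big|\frac mM\Big|\,\Big|\F f\Big(\frac mM\Big)\Big|^2\to\sigma_f^2 .
\end{equation}
For $y\in\RR$ let $d_y(x)=f(x+y)-f(x)$. The Plancherel and Parseval identities give
\begin{align*}
Q(y)&:=\int_\RR|\e^{\ii\omega y}-1|^2|\F f(\omega)|^2\dd\omega=\frac1{2\pi}\int_\RR|d_y(x)|^2\dd x,\\
Q_M(y)&:=\frac1M\sum_m|\e^{\ii my/M}-1|^2\Big|\F f\Big(\frac mM\Big)\Big|^2
=\frac1{2\pi}\int_0^{2\pi M}\Big|\sum_{\ell\in\ZZ}d_y(x+2\pi M\ell)\Big|^2\dd x .
\end{align*}
The sum over $\ell$ has at most two nonzero terms, and at most one once $2\pi M>2b+|y|$. Hence $Q_M(y)\le2Q(y)$, and $Q_M(y)=Q(y)$ for large $M$. Integrate against $\mathrm dy/(2\pi y^2)$. Since $\int_\RR|\e^{\ii\omega y}-1|^2y^{-2}\dd y=2\pi|\omega|$, dominated convergence gives \eqref{eq:riemann}.

Now fix $R>0$, let $N=\lfloor RM\rfloor$, and let $h(\theta)=\sum_{|m|\le N}\hat f_M(m)\e^{\ii m\theta}$. The quantities $\sigma^2$ and $w$ of Proposition \ref{prop:ibp} are Riemann sums of continuous functions on $[-R,R]$. Thus $w$ stays bounded and
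\[
\sigma^2\to s_R^2:=\int_{-R}^R|\omega|\,|\F f(\omega)|^2\dd\omega .
\]
Since $N/n\to0$, the proposition gives $\E\,\e^{\ii t\tX(h)}\to\e^{-s_R^2t^2/2}$. By \eqref{eq:var} and \eqref{eq:riemann},
\[
\E|\tX(f_M)-\tX(h)|^2\le\sum_{|m|>N}|m|\,|\hat f_M(m)|^2\to\sigma_f^2-s_R^2 .
\]
Using $|\e^{\ii u}-\e^{\ii u'}|\le|u-u'|$, we obtain
\[
\limsup\left|\E\,\e^{\ii t\tX(f_M)}-\e^{-s_R^2t^2/2}\right|\le|t|\,(\sigma_f^2-s_R^2)^{1/2}.
\]
It remains to let $R\to\infty$.
\end{proof}

\subsection{Thinning}

Write $p=1-\gamma$, and denote the centered statistic of the thinned process by
\[
\tY(h)=\sum_{j\text{ kept}}h(\theta_j)-\gamma n\hat h(0).
\]
The function $\psi(u)=\e^{-\ii u}-1+\ii u$ satisfies $\re\psi(u)\le0$ and $|\psi(u)|\le\min(2|u|,u^2/2)$ for real $u$. We also use the elementary bounds
\begin{equation}\label{eq:exp}
|\e^z-1-z|\le\tfrac12|z|^2,\qquad|\e^z-\e^{z'}|\le|z-z'|\qquad(\re z,\ \re z'\le0).
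\end{equation}

\begin{lemma}\label{lem:thin}
Let $h\in L^2[-\pi,\pi)$ be real and put $v=pn\|h\|^2$. Then
\[
\left|\E\,\e^{\ii\tY(h)}-\e^{p\,\E X(\psi\circ h)}\,\E\,\e^{\ii\gamma\tX(h)}\right|\le\frac{pv}2+2\sqrt{pv}.
\]
\end{lemma}

\begin{proof}
Put $z_j=p(\e^{-\ii h(\theta_j)}-1)$. Averaging over the deletions with the eigenangles fixed gives
\[
\E\Big[\e^{\ii\tY(h)}\,\Big|\,\theta_1,\dots,\theta_n\Big]=\e^{\ii\gamma\tX(h)}\prod_j\e^{\ii ph(\theta_j)}(1+z_j).
\]
Replacing each $1+z_j$ by $\e^{z_j}$ turns the product into $\e^{pX(\psi\circ h)}$. Both $1+z_j$ and $\e^{z_j}$ lie in the closed unit disc, so by \eqref{eq:exp} the error is at most
\[
\sum_j|\e^{z_j}-1-z_j|\le\tfrac12p^2X(h^2).
\]
The expectation of this bound is $pv/2$. Next, by \eqref{eq:exp} and \eqref{eq:var},
\[
\E\left|\e^{pX(\psi\circ h)}-\e^{p\,\E X(\psi\circ h)}\right|\le p\,\E|\tX(\psi\circ h)|\le p\sqrt n\,\|\psi\circ h\|\le2\sqrt{pv}.
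\]
Adding the two errors proves the lemma.
\end{proof}

\subsection{Asymptotic behavior of the characteristic function}

Let $\rho=n/(2\pi M)$ be the density of the rescaled points $M\theta_j$. We allow arbitrary sequences of parameters, as this will be needed for the sine process.

\begin{prop}\label{prop:main}
Consider a sequence of triples $(n,M,p)$ with $M\to\infty$, $\rho\to\infty$ and $p\to0$.
\begin{enumerate}
\item If $p\rho\to\tau\in[0,\infty)$, then $\tY(f_M)\tod\mathcal L_{f,\tau,\sigma_f}$.
\item If $p\rho\to\infty$, then $(p\rho)^{-1/2}\,\tY(f_M)\tod\mathcal N\big(0,\int_\RR f(x)^2\dd x\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $a=1$ in the first case and $a=(p\rho)^{-1/2}$ in the second. Fix $t\in\RR$ and apply Lemma \ref{lem:thin} to $h=taf_M$. In both cases $v=p\rho a^2t^2\int f^2$ is bounded, so $pv\to0$ and
\[
\E\,\e^{\ii ta\tY(f_M)}=\exp\Big(p\rho\int_\RR\psi(taf(x))\dd x\Big)\,\E\,\e^{\ii ta\gamma\tX(f_M)}+o(1).
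\]
In the first case $a\gamma\to1$. By Lemma \ref{lem:clt}, the right-hand side tends to \eqref{eq:law} with $\sigma=\sigma_f$.

In the second case $a\to0$, so the last expectation tends to $1$ by Lemma \ref{lem:clt}. Moreover, $p\rho\,\psi(taf)=a^{-2}\psi(taf)$ converges pointwise to $-t^2f^2/2$ and is dominated by $t^2f^2/2$. Hence the right-hand side tends to $\exp(-\frac{t^2}2\int f^2)$. In both cases L\'evy's continuity theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:1} and \ref{th:2}]
Take $M=n^{1-\alpha}$ and $p=\kappa n^{-\delta}$, with $\delta=\alpha$ for Theorem \ref{th:2}. Then $\tY(f_M)$ is the centered statistic in the theorems, and
\[
\rho=\frac{n^\alpha}{2\pi},\qquad p\rho=\frac\kappa{2\pi}\,n^{\alpha-\delta}.
\]
The first part of Proposition \ref{prop:main} covers $\alpha<\delta$, with $\tau=0$, and $\alpha=\delta$, with $\tau=\kappa/2\pi$. The second part covers $\alpha>\delta$.
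\end{proof}

\section{Proof of Theorems \ref{th:3} and \ref{th:4}}\label{sec:sine}

We approximate the sine process by a sufficiently large CUE, as in \cite{L2}. Only convergence at fixed $L$ is needed, with no rate.

\begin{lemma}\label{lem:sine}
Fix $L>0$, $\gamma\in[0,1]$ and $s\in\RR$, and let $M=n/(2L)$. Then
\[
\lim_{n\to\infty}\E\,\e^{\ii s\tY(f_M)}=\E\exp\Big(\ii s\big(X_L^{(\gamma)}(f)-\E X_L^{(\gamma)}(f)\big)\Big).
\]
\end{lemma}

\begin{proof}
Before thinning, the points $M\theta_j$ and the points $x_j/L$ form determinantal processes with the respective kernels
\[
K_n(x,y)=\frac{\sin L(x-y)}{2\pi M\sin\frac{x-y}{2M}},\qquad K_\infty(x,y)=\frac{\sin L(x-y)}{\pi(x-y)} .
\]
Both are bounded by $L/\pi$, and $K_n\to K_\infty$ pointwise. Once $\pi M>b$, both thinned statistics have mean $\gamma\frac L\pi\int f$, so we may ignore the centering. Put $\phi=\gamma(\e^{\ii sf}-1)$, a bounded function with compact support. Averaging over the deletions, the characteristic function of either statistic is
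\[
\E\prod_x(1+\phi(x))=\sum_{k\ge0}\frac1{k!}\int_{\RR^k}\det\big(K(y_i,y_j)\big)_{i,j=1}^k\prod_{i=1}^k\phi(y_i)\dd y_i ,
\]
where $x$ runs over the unthinned points and $K$ is the corresponding kernel. By Hadamard's inequality the determinant is at most $k^{k/2}(L/\pi)^k$ in absolute value. Dominated convergence therefore applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:3} and \ref{th:4}]
Let $p=\kappa L^{-\delta}$, with $\delta=1$ for Theorem \ref{th:4}. Put $a=1$ if $\delta\ge1$ and $a=L^{-(1-\delta)/2}$ if $\delta<1$. Fix $t\in\RR$ and a sequence $L\to\infty$. For each $L$, choose $n\ge L^2$ so large that the two characteristic functions in Lemma \ref{lem:sine} differ by at most $1/L$ at $s=ta$. Along this sequence
\[
M\ge\frac L2\to\infty,\qquad\rho=\frac L\pi\to\infty,\qquad p\to0,\qquad p\rho=\frac\kappa\pi\,L^{1-\delta}.
\]
So Proposition \ref{prop:main} applies. It shows that $a\tY(f_M)$ converges in distribution to $\mathcal N(0,\sigma_f^2)$ if $\delta>1$, to $\mathcal L_{f,\kappa/\pi,\sigma_f}$ if $\delta=1$, and to $\mathcal N(0,\frac\kappa\pi\int f^2)$ if $\delta<1$. By the choice of $n$, the characteristic function of $a\big(X_L^{(\gamma_L)}(f)-\E X_L^{(\gamma_L)}(f)\big)$ at $t$ has the same limit as that of $a\tY(f_M)$. Since $t$ and the sequence were arbitrary, the theorems follow.
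\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} T.~Berggren and M.~Duits, \emph{Mesoscopic fluctuations for the thinned Circular Unitary Ensemble}, Math. Phys. Anal. Geom. 20 (2017); arXiv:1611.00991.

\bibitem{BP} O.~Bohigas and M.~P.~Pato, \emph{Missing levels in correlated spectra}, Phys. Lett. B 595 (2004), 171--176.

\bibitem{Buf} A.~I.~Bufetov, \emph{The speed of convergence with respect to the Kolmogorov--Smirnov metric in the Soshnikov central limit theorem for the sine-process}, arXiv:2412.20910.

\bibitem{DV} D.~J.~Daley and D.~Vere-Jones, \emph{An Introduction to the Theory of Point Processes, Vol.~II}, 2nd ed., Springer, 2008.

\bibitem{DE} P.~Diaconis and S.~N.~Evans, \emph{Linear functionals of eigenvalues of random matrices}, Trans. Amer. Math. Soc. 353 (2001), 2615--2633.

\bibitem{J88} K.~Johansson, \emph{On Szeg\H{o}'s asymptotic formula for Toeplitz determinants and generalizations}, Bull. Sci. Math. 112 (1988), 257--304.

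\bibitem{J98} K.~Johansson, \emph{On fluctuations of eigenvalues of random Hermitian matrices}, Duke Math. J. 91 (1998), 151--204.

\bibitem{KR} I.~Klich and R.~Rajagopal, \emph{An elementary approach to the Szeg\H{o} theorems}, arXiv:2610.12724.

\bibitem{L1} G.~Lambert, \emph{Incomplete determinantal processes: from random matrix to Poisson statistics}, J. Stat. Phys. 176 (2019), 1343--1374.

\bibitem{L2} G.~Lambert, \emph{Mesoscopic central limit theorem for the circular $\beta$-ensembles and applications}, Electron. J. Probab. 26 (2021), no.~7, 1--33.

\bibitem{Meckes} E.~Meckes, \emph{The Random Matrix Theory of the Classical Compact Groups}, Cambridge University Press, 2019.

\bibitem{Sosh} A.~Soshnikov, \emph{The central limit theorem for local linear statistics in classical compact groups and related combinatorial identities}, Ann. Probab. 28 (2000), 1353--1370.

\end{thebibliography}

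\end{document}
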